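\documentclass[11pt]{article}
\usepackage{amsthm}
\usepackage{amsmath}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}

\newcommand{\Free}{\mathrm{Free}}
\newcommand{\IR}{\mathrm{IR}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\PneNP}{\mathrm{P}\neq\mathrm{NP}}

\title{Upper Domination: \\ no dichotomy in finitely defined classes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The upper dominating set problem asks for a largest inclusion-minimal dominating set of a graph.
AbouEisha, Hussain, Lozin, Monnot, Ries and Zamaraev proved that it is either polynomial-time solvable or NP-hard
in every class defined by one forbidden induced subgraph, and conjectured the same for any finite number of forbidden induced subgraphs.
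We show that this conjecture is false unless $\mathrm{P}=\mathrm{NP}$. More precisely, if $\PneNP$, there are infinitely many finitely defined classes
in which the problem is NP-intermediate, with pairwise incomparable complexities. Under the same assumption, no algorithm can tell from
the forbidden graphs whether the problem is polynomial-time solvable, or whether it is NP-hard. We also describe a continuum of boundary classes
for the problem, where two were known before.
\end{abstract}

\section{Introduction}

A set $D$ of vertices of a graph is {\it dominating} if every other vertex is adjacent to a vertex of $D$.
An {\it upper dominating set} is a largest set among the inclusion-minimal dominating sets, and {\sc upper dominating set}
is the problem of finding one. The problem is NP-hard \cite{Cheston}, even for cubic graphs \cite{Bazgan}.
Polynomial-time algorithms exist for bipartite graphs \cite{Cockayne}, for chordal graphs \cite{JP} and for every class of bounded clique-width \cite{CMR}.

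AbouEisha, Hussain, Lozin, Monnot, Ries and Zamaraev \cite{source} began a systematic study of the problem in {\it finitely defined} classes,
that is, classes given by finitely many forbidden induced subgraphs. They proved that it is polynomial-time solvable for $H$-free graphs if $H$
is an induced subgraph of $P_4$ or $2K_2$, and NP-hard for every other $H$. They conjectured that in every finitely defined class the problem
is either polynomial-time solvable or NP-hard. Their approach uses boundary classes, which characterize the NP-hard finitely defined classes,
and they found one boundary class, denoted $Q^*(\mathcal S)$. Recently Hussain \cite{Hussain} proved that the class $\mathcal S$ of forests of tripods is a second one.
To our knowledge, no others have been identified.

In this paper we settle the conjecture. It is trivially true if $\mathrm{P}=\mathrm{NP}$. Assuming $\PneNP$, we construct finitely defined classes
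$X_1,X_2,\ldots$ such that, for $i\neq j$, the problem in $X_i$ has no polynomial-time Turing reduction to the problem in $X_j$ (Theorem~\ref{thm:main}).
In each of these classes the problem is therefore neither polynomial-time solvable nor NP-hard.
Under the same assumption we find two further obstacles to a classification. First, the problem has a continuum of boundary classes, which we describe explicitly
and which include $Q^*(\mathcal S)$ (Theorem~\ref{thm:continuum}). Second, neither the polynomial cases nor the NP-hard cases are recursively enumerable
(Theorem~\ref{thm:undecidable}).

All three results come from one observation. In \cite{source}, a graph $H$ is encoded by a graph $Q(H)$ consisting of two cliques, so that upper domination in $Q(H)$
corresponds to minimum domination in $H$. We show that many edges can be deleted from one of the cliques with almost no effect on the problem.
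Forbidden induced subgraphs, however, can detect the deleted edges. We use them to force every path between two vertices of degree 3 in $H$ to record a computation
of a fixed Turing machine, and to force different paths to end at different moments chosen by the machine. The machine thus controls how fast the tree-width
of $H$ may grow with the number of vertices. The proof is completed by Ladner's method of delayed diagonalization \cite{Ladner}.

Several of our ingredients have precedents. Feder and Vardi \cite{FV} encoded computations in order to rule out dichotomies for certain logically defined families of problems.
Tilings and Turing machines were encoded in finitely defined classes of graphs by Braunfeld \cite{Braunfeld} and by Chen and Flum \cite{CF}, who obtained
undecidability results of a model-theoretic kind. In our setting the algorithmic problem is fixed, and the difficulty is that neither the encoding nor any of its induced subgraphs may make it hard.
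Continuum families of boundary classes are known for colouring problems \cite{Mal09,KLMT}.

Section~\ref{sec:pre} contains definitions and known results. In Section~\ref{sec:tame} we study the graphs obtained from $Q(H)$ by deleting edges.
The boundary classes are presented in Section~\ref{sec:boundary}, and the conjecture is disproved in Section~\ref{sec:main}.
Section~\ref{sec:con} lists some questions that remain open.

\section{Preliminaries}
\label{sec:pre}

All graphs are finite and simple. For a vertex $v$, we write $N(v)$ for the set of its neighbours and put $N[v]=N(v)\cup\{v\}$.
For a set $D$ of vertices, $N[D]$ is the union of the sets $N[v]$ with $v\in D$. A graph is {\it subcubic} if all its degrees are at most 3,
and {\it $2$-degenerate} if each of its non-empty subgraphs has a vertex of degree at most 2. Paths need not be induced. Intervals are intervals of integers, and $\mathbb N=\{0,1,2,\ldots\}$.

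A class of graphs is {\it hereditary} if it is closed under deleting vertices. The class of graphs with no induced subgraph isomorphic to a member of $M$
is denoted by $\Free(M)$. It is {\it finitely defined} if $M$ can be chosen finite.

A {\it private neighbour} of a vertex $x\in D$ is a vertex $v$ with $N[v]\cap D=\{x\}$. Unlike \cite{source}, we allow $v=x$.
The set $D$ is {\it irredundant} if each of its vertices has a private neighbour. Independent sets are irredundant, and a dominating set is minimal
if and only if it is irredundant. We write $\gamma(G)$, $\Gamma(G)$ and $\IR(G)$ for the sizes of a smallest dominating set, an upper dominating set and
a largest irredundant set of $G$. Deleting vertices does not increase $\IR$.

The decision version of {\sc upper dominating set} in a class $X$ is the language of pairs $(G,k)$ with $G\in X$ and $\Gamma(G)\ge k$.
It belongs to NP whenever $X$ is finitely defined. Our lower bounds hold for the decision version and our algorithms find an optimal set, so all results apply to both versions.

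\begin{lemma}\label{lem:twins}
Let $C$ be the complement of a graph $G$. Suppose there are a $2$-degenerate graph $C_0$ and a map $f\colon V(C)\to V(C_0)$ such that
$uv\in E(C)$ if and only if $f(u)f(v)\in E(C_0)$. Then $\IR(G)\le 3$.
\end{lemma}

\begin{proof}
Suppose $\{x_1,\ldots,x_4\}$ is irredundant in $G$, and let $y_i$ be a private neighbour of $x_i$. Then $f(x_i)f(y_j)\in E(C_0)$ if and only if $i\ne j$.
Hence the four vertices $f(x_i)$ are distinct, and so are the four vertices $f(y_j)$. Together they induce a subgraph of $C_0$ of minimum degree at least 3, a contradiction.
\end{proof}

We use the following known facts about domination and tree-width.

\begin{lemma}\label{lem:known}
\mbox{}
\begin{itemize}
\item[(a)] Deciding whether $\gamma(H)\le k$ is NP-complete for subcubic graphs $H$ without isolated vertices \cite{GJ,Kor}.
\item[(b)] Subdividing an edge with three new vertices increases $\gamma$ by exactly one \cite{Kor,AKL04}.
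\item[(c)] A graph without isolated vertices has a minimum dominating set $D$ in which every vertex has a private neighbour outside $D$ \cite{BC}.
\item[(d)] For every forest $T$, the graphs with no minor isomorphic to $T$ have bounded tree-width \cite{RS}.
\item[(e)] Given an $n$-vertex graph of tree-width $b$, a tree decomposition of width $O(b+1)$ can be found in time $2^{O(b)}n^{O(1)}$ \cite[Chapter 7]{Cygan}.
\end{itemize}
\end{lemma}

\subsection{Boundary classes of graphs}

Boundary classes were introduced by Alekseev \cite{Ale03}. We use the definition in the form given in \cite{source}.

\begin{definition}
A class is a {\it limit class} for a problem $\Pi$ if it is the intersection of a sequence $X_1\supseteq X_2\supseteq\cdots$ of hereditary classes
in each of which $\Pi$ is NP-hard. A {\it boundary class} is an inclusion-minimal limit class.
\end{definition}

If $\PneNP$, then $\Pi$ is NP-hard in a finitely defined class exactly when the class contains a boundary class \cite{Ale03,AKL04,source}.
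We need only the easy half of this theorem, and recall its proof.

\begin{lemma}\label{lem:limit}
If a finitely defined class contains a limit class for $\Pi$, then $\Pi$ is NP-hard in it.
\end{lemma}

\begin{proof}
Let $\bigcap_i X_i\subseteq\Free(M)$ with $M$ finite. Each graph of $M$ lies outside some $X_i$. For large $i$, all of them lie outside $X_i$, and then $X_i\subseteq \Free(M)$.
\end{proof}

\section{$Q$-graphs with deleted edges}
\label{sec:tame}

For a graph $H$, the graph $Q(H)$ of \cite{source} has vertex set $V(H)\cup E(H)$. Both $V(H)$ and $E(H)$ are cliques, and each $e\in E(H)$ is
adjacent to its two ends. Given a second graph $C$ on the vertex set $V(H)$, we denote by $Q(H,C)$ the result of deleting the edges of $C$ from $Q(H)$.
To handle induced subgraphs of these graphs, we introduce the following notions.

\begin{definition}
A {\it partitioned graph} is a graph $G$ with an ordered partition of its vertices into two possibly empty {\it sides} $U$ and $W$. It is {\it tame} if
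\begin{itemize}
\item[(a)] $W$ is a clique,
\item[(b)] every vertex of $W$ has at most two neighbours in $U$, and every vertex of $U$ has at most three neighbours in $W$,
\item[(c)] $\IR(G[U])\le 3$.
\end{itemize}
Its {\it skeleton} is the graph on $U$ in which two vertices are adjacent if they have a common neighbour in $W$.
A {\it link} is a pair of distinct vertices of $U$ that are non-adjacent in $G$.
\end{definition}

The skeleton of a tame graph is subcubic. We always partition $Q(H,C)$ by $U=V(H)$ and $W=E(H)$, so that its skeleton is $H$ and its links are the edges of $C$.
It is tame if $H$ is subcubic and $C$ is as in Lemma~\ref{lem:twins}.

In this section we show that the complexity of upper domination in tame graphs is governed by the skeleton, and that local conditions on the skeleton and the links
give finitely defined classes.

\subsection{A reduction from minimum domination}

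It is proved in \cite{source} that $\Gamma(Q(H))=|V(H)|-\gamma(H)$, apart from degenerate cases. The links change this value by at most a constant.

\begin{lemma}\label{lem:value}
Let $H$ have $n$ vertices, none of them isolated, and let $G=Q(H,C)$ be tame. Then $n-\gamma(H)\le\Gamma(G)\le n-\gamma(H)+4$.
\end{lemma}

\begin{proof}
The lower bound is obtained as in \cite{source}. Take a minimum dominating set $D$ of $H$ as in Lemma~\ref{lem:known}(c), and for each $u\notin D$ choose an edge $e_u$ joining $u$ to $D$.
These $n-\gamma(H)$ edges cover $V(H)$, because each vertex of $D$ is covered by the edge chosen for its private neighbour.
Hence they form a dominating set of $G$. It is minimal, since $u$ is a private neighbour of $e_u$.

Now let $D$ be a minimal dominating set of $G$. At most three vertices of $D\cap U$ have a private neighbour in $U$, and at most one vertex of $D\cap W$ has a private neighbour in $W$.
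Let $D'$ consist of the other vertices of $D$. Each of them has a private neighbour on the opposite side. If $D'$ meets $U$, then some vertex of the clique $W$
is a private neighbour of a vertex of $U$, and so $D\cap W=\emptyset$. Thus $D'\subseteq U$ or $D'\subseteq W$.

In either case, $D'$ and its private neighbours give vertices $u_1,\ldots,u_q$ and edges $e_1,\ldots,e_q$ of $H$, with $q=|D'|$, such that $u_i$ is an end of $e_j$ if and only if $i=j$.
The second end of $e_i$ lies outside $\{u_1,\ldots,u_q\}$. Therefore $V(H)\setminus\{u_1,\ldots,u_q\}$ dominates $H$, and $q\le n-\gamma(H)$.
\end{proof}

\begin{corollary}\label{cor:reduction}
Let $H_0$ be a subcubic graph without isolated vertices. Let $H$ be obtained from five disjoint copies of $H_0$ by subdividing each edge with a number of vertices divisible by~$3$,
using $3s$ new vertices in total. If $Q(H,C)$ is tame, then for every integer $k$,
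\[
\gamma(H_0)\le k \quad\Longleftrightarrow\quad \Gamma(Q(H,C))\ge |V(H)|-s-5k .
\]
\end{corollary}

\begin{proof}
By Lemma~\ref{lem:known}(b), $\gamma(H)=5\gamma(H_0)+s$. The claim follows from Lemma~\ref{lem:value}, since the error term there is less than 5.
\end{proof}

\subsection{An algorithm}

The next proof represents the neighbourhood of a set by a bounded number of its elements. This idea is familiar from algorithms for graphs of bounded mim-width, see \cite{BV}.

\begin{lemma}\label{lem:algorithm}
Given a tame partitioned graph $G$ with $n$ vertices whose skeleton has tree-width $b$, an upper dominating set of $G$ can be found in time $2^{O(b)}n^{O(1)}$.
\end{lemma}

\begin{proof}
Let $J$ be the spanning subgraph of $G$ formed by the edges between $U$ and $W$, and let $G_0$ be the spanning subgraph formed by the remaining edges.
We write $N_J$ and $N_0$ for neighbourhoods in these graphs. We have $\IR(G_0)\le4$. The graph $J$ is subcubic. Its tree-width is at most $b+1$,
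because the $J$-neighbours of each vertex of $W$ form a clique of the skeleton.

Say that a subset $S$ of a set $D\subseteq V(G)$ {\it represents} $D$ if $|N_0[v]\cap S|\ge2$ for all $v\in N_0[D\setminus S]$.
Every set $D$ is represented by a subset of size at most 8. Indeed, let $S_1\subseteq D$ be minimal with $N_0[S_1]=N_0[D]$, and let $S_2\subseteq D\setminus S_1$ be minimal with
$N_0[S_2]=N_0[D\setminus S_1]$. By minimality both sets are irredundant in $G_0$, so $S=S_1\cup S_2$ has at most 8 elements.
If $v\in N_0[D\setminus S]$, then $N_0[v]$ meets both $S_1$ and $S_2$.

Suppose $S$ represents $D$, and put
\[
d(v)=|N_0[v]\cap S|+|N_J(v)\cap D| .
\]
The numbers $d(v)$ and $|N[v]\cap D|$ are either equal or both at least 2. Moreover, $d(v)\ge 2$ for $v\in N_0[D\setminus S]$. Hence $D$ is a minimal dominating set of $G$ if and only if
\begin{itemize}
\item[(1)] $d(v)\ge1$ for every vertex $v$,
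\item[(2)] for every $x\in D\setminus S$ there is $v\in N_J(x)$ with $d(v)=1$,
\item[(3)] for every $x\in S$ there is $\pi(x)\in N[x]$ with $d(\pi(x))=1$.
\end{itemize}

We try all $O(n^{16})$ choices of $S$ and $\pi$. For each choice we look for a largest set $D$ that is represented by $S$ and satisfies (1)--(3) with this $\pi$.
Being represented by $S$ only forces some vertices into $D$ and excludes some others. Each individual condition in (1)--(3) depends only on the intersection of $D$ with one ball of radius 2 in $J$.

Take a tree decomposition of $J$ of width $O(b+1)$, and replace every bag by the set of vertices at $J$-distance at most 2 from it.
Since balls are connected, the result is again a tree decomposition. Its bags are at most 10 times larger, and every ball of radius 2 lies in one of them.
Dynamic programming over the subsets of the bags now finds the best $D$ in time $2^{O(b)}n^{O(1)}$.
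\end{proof}

\subsection{Finitely many forbidden induced subgraphs}

An isomorphism-invariant property $\cP$ of partitioned graphs is {\it $k$-local}, where $k\ge 1$, if a partitioned graph has $\cP$ exactly when all its induced subgraphs with at most $k$ vertices have $\cP$.
Here subgraphs inherit the partition. A $k$-local property is preserved by deleting vertices. Tameness is 8-local.
We denote by $X(\cP)$ the class of ordinary graphs that admit a partition with property $\cP$.

Since the partition is not given, it is not obvious that $X(\cP)$ is finitely defined. We prove this by an argument in the spirit of sparse--dense partitions \cite{FHKM}.

\begin{lemma}\label{lem:finite}
Let $\cP$ be a $k$-local property that implies tameness. Then every graph outside $X(\cP)$ has an induced subgraph outside $X(\cP)$ with at most $2^{13}(k+1)$ vertices.
In particular, $X(\cP)$ is finitely defined. For a graph in $X(\cP)$, a partition with property $\cP$ can be found in polynomial time.
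\end{lemma}

\begin{proof}
Let $G$ be any graph. Call a pair $(U',W')$ of disjoint vertex sets {\it valid} if $G[U'\cup W']$ with this partition has property $\cP$.
We may assume that $(\emptyset,\emptyset)$ is valid, as otherwise $X(\cP)$ is empty.
A vertex $v\notin U'\cup W'$ is {\it ambiguous} for the pair if both $(U'\cup\{v\},W')$ and $(U',W'\cup\{v\})$ are valid.
We build a binary tree of valid pairs with root $(\emptyset,\emptyset)$. If a node has an ambiguous vertex, we select one, and the two extensions become the children of the node.

The tree has depth at most 13. To see this, let $v$ be ambiguous for $(U',W')$. It is adjacent to all of $W'$, since it can join $W'$, and to at most three vertices of $W'$, since it can join $U'$.
So $|W'|\le3$ at inner nodes and $|W'|\le4$ at all nodes. Also, $v$ has at most two neighbours in $U'$, since it can join $W'$.
Thus at any node, each vertex of $U'$ has at most two neighbours among those added to $U'$ before it, and $G[U']$ is 3-colourable.
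By tameness $G[U']$ has no independent set of size 4, so $|U'|\le9$.

Call a leaf {\it dead} if some remaining vertex can be added to neither side. At any other leaf, each remaining vertex can be added to exactly one side,
and placing every vertex on that side gives a {\it candidate} partition of $G$. Every partition of $G$ with property $\cP$ extends some leaf, and therefore is a candidate.
Testing the at most $2^{13}$ candidates takes polynomial time.

Suppose now that $G\notin X(\cP)$. Form a set $Z$ from
\begin{itemize}
\item the vertices selected at the inner nodes,
\item for each dead leaf, a vertex that can be added to neither side,
\item for each other leaf, at most $k$ vertices on which its candidate fails $\cP$.
\end{itemize}
Then $|Z|\le2^{13}(k+1)$. A partition of $G[Z]$ with property $\cP$ would extend some leaf, and would place each further vertex of $Z$ on a side to which it can be added at that leaf.
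So the leaf would not be dead, and the partition would agree with its candidate on $Z$. This contradicts the choice of $Z$. Hence $G[Z]\notin X(\cP)$.
\end{proof}

\section{A continuum of boundary classes for {\sc upper domination}}
\label{sec:boundary}

Let $S_{k,k,k}$ be the tree formed by three paths with $k$ edges each, its {\it legs}, sharing one end, its {\it centre}. Let $T_k$ be the disjoint union of $k$ copies of $S_{k,k,k}$.
The class $\mathcal S$ consists of the induced subgraphs of the forests $T_k$.

Let $\omega=\omega_1\omega_2\ldots$ be an infinite binary sequence. In each leg of $T_k$, {\it mark} the $i$-th edge from the centre if $\omega_i=1$. We denote by
\begin{itemize}
\item[$G_k^\omega$] the graph $Q(T_k,C)$, where $C$ consists of the marked edges,
\item[$Y_\omega$] the class of all induced subgraphs of $G_1^\omega,G_2^\omega,\ldots$.
\end{itemize}
Each $G_k^\omega$ is tame by Lemma~\ref{lem:twins}. For the all-zero sequence, $Y_\omega$ is the boundary class $Q^*(\mathcal S)$ of \cite{source}.
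We first check that the class determines the sequence.

\begin{lemma}\label{lem:distinct}
If $Y_\omega\subseteq Y_{\omega'}$, then $\omega=\omega'$.
\end{lemma}

\begin{proof}
Let $k\ge2$ and embed $G_k^\omega$ in some $G_m^{\omega'}$ as an induced subgraph. In both graphs, every vertex has at most three non-neighbours on its own side,
and two vertices on opposite sides have at most five common neighbours.

The sides $V(T_k)$ and $E(T_k)$ have at least 14 and 12 vertices respectively, so any two vertices on the same side of $G_k^\omega$ have at least six common neighbours.
Hence each side is mapped into one side of $G_m^{\omega'}$. They are mapped into different sides, because a vertex of $E(T_k)$ has at least 12 non-neighbours in $V(T_k)$.
A centre has three neighbours on the opposite side, so $V(T_k)$ is mapped into $V(T_m)$ and $E(T_k)$ into $E(T_m)$.

We obtain an isomorphism of $T_k$ onto a subgraph of $T_m$ that preserves marked and unmarked edges. It takes centres to centres, so $\omega_i=\omega'_i$ for all $i\le k$.
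\end{proof}

\begin{lemma}\label{lem:islimit}
If $\omega$ contains arbitrarily long runs of zeros, then $Y_\omega$ is a limit class for {\sc upper dominating set}.
\end{lemma}

\begin{proof}
Let $Z_k$ be the class of graphs all of whose induced subgraphs with at most $k$ vertices belong to $Y_\omega$. These classes are hereditary and decreasing, and their intersection is $Y_\omega$.
We show that the problem is NP-hard in each $Z_k$.

Choose $\ell\ge2k$ with $\omega_{\ell+1}=\cdots=\omega_{\ell+2k}=0$, and $L\ge2\ell+2k$ with $L\equiv1\pmod3$.
Given a subcubic graph $H_0$ without isolated vertices, form $H$ from five copies of $H_0$ by replacing every edge with a path of $L$ edges.
On each such path mark the $i$-th edge from either end whenever $i\le\ell$ and $\omega_i=1$. Let $C$ consist of the marked edges. It is a forest, so $Q(H,C)$ is tame.
By Corollary~\ref{cor:reduction} and Lemma~\ref{lem:known}(a), it remains to show that $Q(H,C)\in Z_k$.

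Any $k$ vertices of $Q(H,C)$ are vertices and edges of an induced subgraph $H'$ of $H$ with at most $2k$ vertices. Consider a component of $H'$.
If it contains a vertex of a copy of $H_0$, it consists of at most three paths leaving this vertex, each shorter than $\ell$ and marked according to $\omega$.
Otherwise it is a subpath of one replacement path. In that case it either lies within the first $\ell+2k$ edges from one end, which are marked according to $\omega$,
or has no marked edge and fits into the chosen run of zeros.

So every component of $H'$, with its marks, is isomorphic to a subtree of the marked tree $S_{m,m,m}$, where $m=\ell+2k$.
Placing different components in different components of $T_m$ shows that our $k$ vertices induce a graph isomorphic to an induced subgraph of $G_m^\omega$.
\end{proof}

\begin{theorem}\label{thm:continuum}
If $\PneNP$, then $Y_\omega$ is a boundary class for the {\sc upper dominating set} problem for every sequence $\omega$ with arbitrarily long runs of zeros.
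In particular, the problem has a continuum of boundary classes.
\end{theorem}

\begin{proof}
By Lemmas~\ref{lem:distinct} and~\ref{lem:islimit}, only minimality remains to be proved. Suppose a limit class $Y$ is properly contained in $Y_\omega$.
As $Y$ is hereditary, $G_k^\omega\notin Y$ for some $k$.

Let $\cP$ be the following property of a partitioned graph: it is tame, and for every subgraph $T$ of the skeleton isomorphic to $T_k$, the links within $V(T)$ are exactly
the edges of $T$ that $\omega$ marks. This property is local, since a violation of the second condition is witnessed by $V(T)$ and one vertex of $W$ for each edge of $T$.
Every $G_m^\omega$ has property $\cP$, because a copy of $T_k$ in $T_m$ is induced and has its centres at centres of $T_m$. Therefore
\[
Y\subseteq X:=X(\cP)\cap\Free(\{G_k^\omega\}).
\]
The class $X$ is finitely defined by Lemma~\ref{lem:finite}, so the problem is NP-hard in $X$ by Lemma~\ref{lem:limit}.

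On the other hand, given $G\in X$ we can find a partition with property $\cP$ in polynomial time. Its skeleton has no subgraph $T_k$, since the vertices of such a subgraph,
together with one vertex of $W$ for each of its edges, would induce $G_k^\omega$. As $T_k$ is subcubic, a graph with a $T_k$ minor contains a subdivision of $T_k$, and hence $T_k$ itself.
So the skeleton has bounded tree-width by Lemma~\ref{lem:known}(d), and Lemma~\ref{lem:algorithm} solves the problem in $X$ in polynomial time. This contradicts $\PneNP$.
\end{proof}

\section{No dichotomy in finitely defined classes}
\label{sec:main}

In this section we build a finitely defined class from a Turing machine, and then choose the machine so that the class violates the conjecture.

\subsection{Writing a computation along a path}

Let $\cM$ be a deterministic Turing machine with one two-way infinite tape, which starts at time 0 on the blank tape and never halts.
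One of its states is distinguished, and we say that $\cM$ {\it signals} whenever it is in this state.
We list the computation as a word in which each letter is determined by the previous letter and one earlier letter. This is a form of the standard simulation of a tape by a queue.

\begin{lemma}\label{lem:word}
From $\cM$ one can compute a finite alphabet $\Sigma$, a letter $w_0\in\Sigma$, a set $F\subseteq\Sigma$ and maps $\delta\colon\Sigma^2\to\Sigma$ and
$\varepsilon\colon\Sigma\to\{0,1\}$ with the following properties. Define
\[
p_0=0,\qquad w_{t+1}=\delta(w_t,w_{p_t}),\qquad p_{t+1}=p_t+\varepsilon(w_{t+1}),
\]
and let $B=\{t : w_t\in F\}$. Then
\begin{itemize}
\item[(a)] $B$ has exactly one element in $[i^2,(i+1)^2)$ if $\cM$ signals at time $i$, and none otherwise;
\item[(b)] $p_t\ne p_{t'}$ for distinct $t,t'\in B$.
\end{itemize}
\end{lemma}

\begin{proof}
The head starts in cell 0. Let $y_{i,j}$ be the content of cell $j-i$ at time $i$, together with the state if the head is in this cell.
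Then $y_{i,j}$ is the blank symbol $\square$ unless $0\le j\le2i$, and $y_{i+1,j}=\phi(y_{i,j-2},y_{i,j-1},y_{i,j})$ for a map $\phi$ read off from $\cM$.
Put $y_{-1,j}=\square$ for all $j$. Each $t\ge0$ has a unique expression $t=i^2+j$ with $0\le j\le2i$. We set
\[
w_t=\bigl(y_{i,j},\ y_{i-1,j-1},\ y_{i-1,j},\ \min\{3,2i-j\}\bigr),\qquad p_t=\min\{(i-1)^2+j+1,\ i^2\},
\]
and show that these sequences satisfy recurrences of the required form. The alphabet $\Sigma$ consists of all quadruples of three cell descriptions and a number in $\{0,1,2,3\}$.

Write $w_t=(y,a,b,e)$ and $w_{p_t}=(y',a',b',e')$. There are three cases.
\begin{itemize}
\item If $e=3$, then $j+1\le2(i-1)$ and $y'=y_{i-1,j+1}$. Hence $w_{t+1}=(\phi(a,b,y'),b,y',\min\{3,e'+2\})$.
\item If $e\in\{1,2\}$, then $y_{i-1,j+1}=\square$. Hence $w_{t+1}=(\phi(a,b,\square),b,\square,e-1)$.
\item If $e=0$, then $t+1=(i+1)^2$, $p_t=i^2$ and $y'=y_{i,0}$. Hence $w_{t+1}=(\phi(\square,\square,y'),\square,y',\min\{3,e'+2\})$.
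\end{itemize}
These formulas define $\delta$. For $t\ge1$, the difference $p_t-p_{t-1}$ is 1 if $j\le2i-2$ and 0 otherwise. So we let $\varepsilon$ equal 1 exactly on the letters whose last entry is at least 2.

Let $F$ consist of the letters whose first entry contains the distinguished state. Then (a) holds.
Finally, $p_0=0$ and $(i-1)^2<p_t\le i^2$ for $i\ge1$, so (b) follows from (a).
\end{proof}

\subsection{The class defined by a machine}

Fix $\cM$ and the objects of Lemma~\ref{lem:word}. Put $r=3|\Sigma|+1$, and let $\lambda_1,\ldots,\lambda_r$ be a list of the pairs $(\sigma,j)\in\Sigma\times\{1,2,3\}$ and one extra symbol $*$.
We call these {\it labels}.

Consider a tame partitioned graph. In this subsection all paths are taken in its skeleton. A {\it branch vertex} is a vertex of degree 3 in the skeleton.
A {\it thread} is a path joining two distinct branch vertices and containing no other branch vertex. Two threads with a common inner vertex coincide.

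An {\it anchor} is a path $h_0h_1\ldots h_r$ in which $h_0$ is a branch vertex. Once an anchor is chosen, we use the following terms.
\begin{itemize}
\item A vertex $u\in U$ {\it has label} $\lambda_i$ if $uh_i$ is a link. A vertex may have several labels or none.
\item A {\it $\sigma$-block} is a path $x=x_1x_2x_3$ in which $x_j$ has label $(\sigma,j)$ for $j=1,2,3$. A {\it block} is a $\sigma$-block for some $\sigma\in\Sigma$.
\item A block $y$ {\it follows} a block $x$ if $x_1x_2x_3y_1y_2y_3$ is a path.
\item A block $x$ {\it points to} a block $y$ if $x_1y_2$ is a link.
\end{itemize}

\begin{definition}
A partitioned graph has property $\cP_\cM$ if it is tame, satisfies (R1), and satisfies (R2)--(R6) for every choice of an anchor.
\begin{itemize}
\item[(R1)] Every path joining two distinct branch vertices has more than $r+3$ edges.
\item[(R2)] No branch vertex has a label.
\item[(R3)] If $v_0v_1\ldots v_{r+3}$ is a path and $v_0$ is a branch vertex, then $v_{r+1}v_{r+2}v_{r+3}$ is a $w_0$-block. Each block arising in this way points to every such block, itself included.
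\item[(R4)] Suppose a $\sigma$-block $x$ points to a $\sigma'$-block, and $x_1x_2x_3z_1\ldots z_q$ is a path with $1\le q\le3$. Then $\sigma\in F$ and $z_1$ has label $*$,
or $z_j$ has label $(\delta(\sigma,\sigma'),j)$ for all $j\le q$.
\item[(R5)] Suppose a block $x$ points to a block $y$, and a $\sigma$-block $x'$ follows $x$. If $\varepsilon(\sigma)=0$, then $x'$ points to $y$.
If $\varepsilon(\sigma)=1$, then $x'$ points to every block that follows $y$.
\item[(R6)] Suppose blocks $x$ and $x'$ point to the same block, and $x_1x_2x_3z$ and $x'_1x'_2x'_3z'$ are paths in which $z$ and $z'$ have label $*$. Then $z=z'$.
\end{itemize}
\end{definition}

None of the rules demands that a vertex exist. A violation consists of $O(r)$ vertices of $U$ that form certain paths, some of them branch vertices, with a certain pattern of links and non-links among them.
The paths and the degrees are certified by $O(r)$ further vertices. Hence a violation survives in an induced subgraph with $O(r)$ vertices, and a violation in an induced subgraph of a tame graph
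is a violation in the whole graph. So $\cP_\cM$ is $k$-local for some $k$ computable from $r$. By Lemma~\ref{lem:finite}, the class $X(\cP_\cM)$ is finitely defined,
and a list of forbidden graphs for it can be computed from $\cM$ by exhaustive search.

The next two lemmas say, roughly, that the rules allow one thread for each element of $B$ and no more.

\begin{lemma}\label{lem:sound}
If a partitioned graph with $n$ vertices has property $\cP_\cM$, then its skeleton has at most $|B\cap[0,n]|$ threads and has tree-width at most $|B\cap[0,n]|+2$.
\end{lemma}

\begin{proof}
To bound the number of threads we may assume that there is one. By (R1) an anchor exists, and we fix one.
For each thread $P$, choose a direction, write $P=v_0v_1\ldots v_\ell$, and let
\[
P[t]=v_{r+3t+1}\,v_{r+3t+2}\,v_{r+3t+3}
\]
whenever these vertices exist.

\medskip
\noindent
{\it Claim} 1. There is $\tau(P)\in B$ such that $P[t]$ is a $w_t$-block for all $t\le\tau(P)$, and the vertex of $P$ after $P[\tau(P)]$ has label $*$.

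\medskip
By (R1) and (R3), $P[0]$ is a $w_0$-block pointing to itself. Suppose that, for all $s\le t$, $P[s]$ is a $w_s$-block pointing to $P[p_s]$; note that $p_s\le s$.
By (R2), the block $P[t]$ does not contain $v_\ell$. Let $z_1,\ldots,z_q$ be the next three vertices of $P$, or all the remaining vertices if there are fewer than three.
If $w_t\in F$ and $z_1$ has label $*$, we put $\tau(P)=t$ and stop.

Otherwise, by (R4), each $z_j$ has label $(\delta(w_t,w_{p_t}),j)=(w_{t+1},j)$. By (R2) none of them is $v_\ell$, so $q=3$ and $P[t+1]$ is a $w_{t+1}$-block.
Since $p_t+1\le t+1$, the path $P[p_t+1]$ is a block following $P[p_t]$. By (R5), $P[t+1]$ points to $P[p_{t+1}]$, and the induction continues.
It must stop because $P$ is finite. This proves Claim~1.

\medskip
\noindent
{\it Claim} 2. If $\tau(P)=\tau(P')$, then $P=P'$.

\medskip
Let $\tau$ be the common value. By (R3), $P[0]$ points to $P'[0]$. By (R5) and induction, $P[t]$ points to $P'[p_t]$ for all $t\le\tau$.
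So both $P[\tau]$ and $P'[\tau]$ point to $P'[p_\tau]$. By (R6), the vertices after these two blocks coincide. This vertex has a label, so by (R2) it is an inner vertex of both threads.
This proves Claim~2.

\medskip
Since $\tau(P)\le n$, the bound on the number of threads follows. Now delete one inner vertex from each thread.
Every remaining component of the skeleton contains at most one branch vertex, since a shortest path between two branch vertices would contain a thread.
Such a component is a cycle or becomes a forest after deleting at most one vertex, so it has tree-width at most 2. Each deleted vertex adds at most one to the tree-width.
\end{proof}

\begin{lemma}\label{lem:complete}
Let $H_1$ be a subcubic graph whose edges $e$ are assigned distinct numbers $t_e\in B$. In time polynomial in the size of $H_1$ and in $\max_e t_e$, one can construct graphs $H$ and $C$
such that $Q(H,C)$ has property $\cP_\cM$ and $H$ is obtained from $H_1$ by subdividing each edge with a number of vertices divisible by $3$.
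\end{lemma}

\begin{proof}
Replace each edge $e$ by a path whose inner vertices form two {\it arms}, of $r+3(t_e+1)$ vertices each, and one {\it middle vertex} between the arms.
The number of inner vertices is $6|\Sigma|+6(t_e+1)+3$. Let $H$ be the resulting graph. Number the vertices of each arm from 1, starting next to the vertex of $H_1$.

We give every vertex of $H$ a {\it type}. In an arm on $e$, vertex number $i\le r$ has type $i$, and vertex number $r+3t+j$ has type $(t,j)$, where $0\le t\le t_e$ and $j\in\{1,2,3\}$.
Middle vertices have type $*$, and vertices of $H_1$ have type $0$. Let $C_0$ be the graph on the types with the following edges:
\begin{itemize}
\item $(t,j)$ is adjacent to the type $i$ for which $\lambda_i=(w_t,j)$,
\item $*$ is adjacent to the type $i$ for which $\lambda_i=*$,
\item $(t,1)$ is adjacent to $(p_t,2)$.
\end{itemize}
Two vertices are adjacent in $C$ if their types are adjacent in $C_0$. The types $(t,1)$ have degree 2 in $C_0$, and deleting them leaves a forest of stars.
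So $C_0$ is 2-degenerate, and $Q(H,C)$ is tame by Lemma~\ref{lem:twins}.

Rule (R1) is clear. In any anchor, $h_i$ has type $i$. Hence the labels do not depend on the anchor: a vertex of type $(t,j)$ has the single label $(w_t,j)$,
a middle vertex has the single label $*$, and the other vertices have none. This gives (R2).

The blocks are exactly the triples of vertices of types $(t,1),(t,2),(t,3)$ in one arm; call $t$ the {\it index} of such a block.
A block of index $t$ is a $w_t$-block and points precisely to the blocks of index $p_t$, in all arms. The only block that can follow it is the block of index $t+1$ in the same arm.
Thus (R3) holds because $p_0=0$, and (R5) holds by the recurrence for $p_t$.

After a block of index $t$ on $e$ comes the block of index $t+1$ if $t<t_e$, and the middle vertex if $t=t_e$. In the first case $w_{t+1}=\delta(w_t,w_{p_t})$, and in the second case $w_t\in F$. This gives (R4).
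Finally, in (R6) the vertices $z$ and $z'$ are the middle vertices of edges $e$ and $e'$ with $p_{t_e}=p_{t_{e'}}$. By Lemma~\ref{lem:word}(b) we get $t_e=t_{e'}$, so $e=e'$ and $z=z'$.
\end{proof}

We summarize the construction in a form that does not mention links or rules. It requires no complexity assumption.

\begin{theorem}\label{thm:control}
Let $A\subseteq\mathbb N$ be a set for which membership of $n$ can be decided in time polynomial in $n$, and let $a(n)=|A\cap[0,n]|$.
There is a finitely defined class $X_A$ with the following properties.
\begin{itemize}
\item[(i)] An upper dominating set of an $n$-vertex graph in $X_A$ can be found in time $2^{O(a(n))}n^{O(1)}$.
\item[(ii)] Given a subcubic graph $H_0$ without isolated vertices, an integer $k$, and a number $n$ in unary with $a(n)\ge5|E(H_0)|$,
one can construct in polynomial time a graph $G\in X_A$ and an integer $k'$ such that $\gamma(H_0)\le k$ if and only if $\Gamma(G)\ge k'$.
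\end{itemize}
A finite list of forbidden induced subgraphs for $X_A$ can be computed from the algorithm deciding $A$.
\end{theorem}

\begin{proof}
Let $\cM$ test the numbers $0,1,2,\ldots$ in turn for membership in $A$, spending at least one step on each, and signal once for each member.
The signal for $j\in A$ occurs at a time that is at least $j$ and at most polynomial in $j$. By Lemma~\ref{lem:word}(a), there is a polynomial $g$ such that, for all $n$,
\[
|B\cap[0,n]|\le a(n)\le|B\cap[0,g(n)]| .
\]
Put $X_A=X(\cP_\cM)$. We have already seen that this class is finitely defined and that its forbidden graphs can be computed.

For (i), find a partition with property $\cP_\cM$ by Lemma~\ref{lem:finite}. Its skeleton has tree-width at most $a(n)+2$ by Lemma~\ref{lem:sound}, and we apply Lemma~\ref{lem:algorithm}.

For (ii), compute $B\cap[0,g(n)]$ from the recurrences. Let $H_1$ consist of five copies of $H_0$, and assign distinct elements of this set to its edges.
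Now apply Lemma~\ref{lem:complete} and Corollary~\ref{cor:reduction}.
\end{proof}

\subsection{The failure of the dichotomy}

It remains to choose the sets $A$. We do so by delayed diagonalization, following Ladner \cite{Ladner}.

\begin{theorem}\label{thm:main}
If $\PneNP$, then there are finitely defined classes $X_1,X_2,\ldots$ such that, for $i\ne j$, the {\sc upper dominating set} problem in $X_i$ has no polynomial-time Turing reduction
to the same problem in $X_j$. In each of these classes the problem is neither polynomial-time solvable nor NP-hard.
\end{theorem}

\begin{proof}
Let $K$ be the NP-complete language of Lemma~\ref{lem:known}(a), with an instance $(H_0,k)$ encoded by a binary string of length at least $|E(H_0)|$.
Fix a computable enumeration $(i_q,\cA_q,c_q)$, $q=0,1,\ldots$, of all triples in which $\cA_q$ is a deterministic Turing machine and $i_q$, $c_q$ are positive integers.

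We define numbers $2=t_0<t_1<\cdots$ and strings $x_0,x_1,\ldots$. Given $t_q$, let $x_q$ be the first string $x$, in order of length and then lexicographically, such that $|x|\ge t_q$ and
\begin{center}
$\cA_q$ does not correctly decide whether $x\in K$ within $(2^{t_q}|x|)^{c_q}$ steps.
\end{center}
Such a string exists, since otherwise $K\in\mathrm P$. Fix a procedure that, given $q$ and $t_q$, finds $x_q$ by exhaustive search and then runs for at least $6|x_q|+|x_q|^{c_q}$ further steps.
Let $t_{q+1}$ be $t_q$ plus the running time of this procedure. Put
\[
A_i=\bigcup_{q\,:\,i_q=i}[t_q,t_{q+1}),\qquad a_i(n)=|A_i\cap[0,n]| .
\]
To find the interval containing a number $n\ge 2$, it suffices to run the procedure for $q=0,1,\ldots$ in turn, for at most $n$ steps in total.
So Theorem~\ref{thm:control} applies to each $A_i$, and we let $X_i=X_{A_i}$.

Both $6|x_q|$ and $|x_q|^{c_q}$ are smaller than $t_{q+1}$, and $t_q\le|x_q|$. Therefore
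\begin{equation}\label{eq:gaps}
a_{i_q}(6|x_q|)\ge5|x_q|\qquad\text{and}\qquad a_j(|x_q|^{c_q})\le t_q\quad\text{for all } j\ne i_q .
\end{equation}

Suppose the problem in $X_i$ reduces to the problem in $X_j$, where $i\ne j$. Consider the following machine $\cA$.
On input $x$, it rejects unless $x$ encodes an instance $(H_0,k)$ and $a_i(6|x|)\ge5|x|$. Otherwise it builds an equivalent instance in $X_i$ by Theorem~\ref{thm:control}(ii) with $n=6|x|$,
and solves this instance by running the reduction. It answers each query by testing membership in $X_j$ and using the algorithm of Theorem~\ref{thm:control}(i).

The machine $\cA$ decides correctly whether $x\in K$ for every $x$ with $a_i(6|x|)\ge5|x|$. There are polynomially many queries, each of polynomial size, and $a_j$ is non-decreasing.
Hence there is a positive integer $c$ such that $\cA$ stops within $\bigl(2^{a_j(|x|^c)}|x|\bigr)^c$ steps whenever $|x|\ge2$.
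Choose $q$ with $(i_q,\cA_q,c_q)=(i,\cA,c)$. By (\ref{eq:gaps}), $\cA_q$ correctly decides whether $x_q\in K$ within $(2^{t_q}|x_q|)^{c_q}$ steps. This contradicts the choice of $x_q$.

For the last assertion, let $i\ne j$. If the problem were polynomial-time solvable in $X_i$, it would reduce to the problem in $X_j$.
If it were NP-hard in $X_i$, the problem in $X_j$ would reduce to it.
\end{proof}

\begin{corollary}
The {\sc upper dominating set} problem is polynomial-time solvable or NP-hard in every finitely defined class if and only if $\mathrm P=\mathrm{NP}$.
\end{corollary}

Theorem~\ref{thm:control} also shows that the two extreme cases cannot be recognized from the forbidden graphs.

\begin{theorem}\label{thm:undecidable}
Assume $\PneNP$. The family of finite sets $M$ for which {\sc upper dominating set} is polynomial-time solvable in $\Free(M)$ is not recursively enumerable.
Neither is the family of finite sets $M$ for which it is NP-hard in $\Free(M)$.
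\end{theorem}

\begin{proof}
By Theorem~\ref{thm:control}, the problem is polynomial-time solvable in $X_A$ if $A$ is finite, and NP-hard if $\mathbb N\setminus A$ is finite. Since $\PneNP$, it cannot be both.
Given a Turing machine, let $A$ be the set of all $n$ such that the machine halts on the blank tape within $n$ steps. We can compute forbidden graphs for $X_A$ and for $X_{\mathbb N\setminus A}$.
The machine runs forever if and only if the problem is polynomial-time solvable in $X_A$, and also if and only if it is NP-hard in $X_{\mathbb N\setminus A}$.
But the set of machines that run forever is not recursively enumerable.
\end{proof}

Under a stronger assumption, one obtains an intermediate class without diagonalization.

\begin{corollary}
There is a finitely defined class in which {\sc upper dominating set} can be solved in time $n^{O(\log n)}$ but, assuming the Exponential Time Hypothesis, not in time $n^{o(\log n)}$.
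\end{corollary}

\begin{proof}
Let $A$ be the union of the intervals $[2^q,2^q+q)$ for $q\ge1$. Then $a(n)=\Theta(\log^2n)$, and Theorem~\ref{thm:control}(i) gives the upper bound.
Part (ii) transforms a subcubic graph with $m$ edges into an equivalent instance in $X_A$ in time $2^{O(\sqrt m)}$.
An algorithm with running time $n^{o(\log n)}$ would therefore solve minimum domination in subcubic graphs in time $2^{o(m)}$.
The hypothesis excludes this running time for vertex cover in subcubic graphs \cite{IPZ,JS}, and hence for domination in subcubic graphs by the linear-size reduction in \cite{AK}.
\end{proof}

\section{Conclusion}
\label{sec:con}

We have shown that, unless $\mathrm P=\mathrm{NP}$, the dichotomy of \cite{source} for one forbidden induced subgraph does not extend to all finitely defined classes,
and the {\sc upper dominating set} problem has a continuum of boundary classes.

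This has a consequence for the general theory. A remark in \cite{Mal15} infers from the boundary class theorem that finitely defined classes never have intermediate complexity.
Theorem~\ref{thm:main} shows that this inference cannot be made. Boundary classes can be defined starting either from the NP-hard classes or from the classes with no polynomial-time algorithm,
and the two definitions must be kept apart. The proof of Theorem~\ref{thm:continuum} works for both.

Our lists of forbidden graphs are very long, and we have not tried to shorten them. The least number of forbidden induced subgraphs for which the dichotomy fails is unknown.
In particular, we do not know whether it holds for two.

Our intermediate problems are obtained by padding an NP-complete problem. We do not know whether every problem in NP is polynomial-time equivalent to {\sc upper dominating set}
in some finitely defined class. The present construction does not give this, because it restricts the number of threads but not the way in which they are joined.

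\begin{thebibliography}{99}

\bibitem{source} H. AbouEisha, S. Hussain, V. Lozin, J. Monnot, B. Ries, V. Zamaraev, Upper domination: towards a dichotomy through boundary properties, {\it Algorithmica} 80 (2018) 2799--2817; arXiv:1609.01510.

\bibitem{Ale03} V.E. Alekseev, On easy and hard hereditary classes of graphs with respect to the independent set problem, {\it Discrete Appl. Math.} 132 (2003) 17--26.

\bibitem{AKL04} V.E. Alekseev, D.V. Korobitsyn, V.V. Lozin, Boundary classes of graphs for the dominating set problem, {\it Discrete Math.} 285 (2004) 1--6.

\bibitem{AK} P. Alimonti, V. Kann, Some APX-completeness results for cubic graphs, {\it Theoret. Comput. Sci.} 237 (2000) 123--134.

\bibitem{Bazgan} C. Bazgan, L. Brankovic, K. Casel, H. Fernau, K. Jansen, K.-M. Klein, M. Lampis, M. Liedloff, J. Monnot, V.Th. Paschos, The many facets of upper domination, {\it Theoret. Comput. Sci.} 717 (2018) 2--25.

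\bibitem{BV} R. Belmonte, M. Vatshelle, Graph classes with structured neighborhoods and algorithmic applications, {\it Theoret. Comput. Sci.} 511 (2013) 54--65.

\bibitem{BC} B. Bollob\'as, E.J. Cockayne, Graph-theoretic parameters concerning domination, independence, and irredundance, {\it J. Graph Theory} 3 (1979) 241--249.

\bibitem{Braunfeld} S. Braunfeld, The undecidability of joint embedding and joint homomorphism for hereditary graph classes, arXiv:1903.11932.

\bibitem{CF} Y. Chen, J. Flum, Forbidden induced subgraphs and the {\L}o\'s--Tarski theorem, arXiv:2008.00420.

\bibitem{Cheston} G.A. Cheston, G. Fricke, S.T. Hedetniemi, D.P. Jacobs, On the computational complexity of upper fractional domination, {\it Discrete Appl. Math.} 27 (1990) 195--207.

\bibitem{Cockayne} E.J. Cockayne, O. Favaron, C. Payan, A.G. Thomason, Contributions to the theory of domination, independence and irredundance in graphs, {\it Discrete Math.} 33 (1981) 249--258.

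\bibitem{CMR} B. Courcelle, J.A. Makowsky, U. Rotics, Linear time solvable optimization problems on graphs of bounded clique-width, {\it Theory Comput. Syst.} 33 (2000) 125--150.

\bibitem{Cygan} M. Cygan, F.V. Fomin, {\L}. Kowalik, D. Lokshtanov, D. Marx, M. Pilipczuk, M. Pilipczuk, S. Saurabh, {\it Parameterized Algorithms}, Springer, 2015.

\bibitem{FHKM} T. Feder, P. Hell, S. Klein, R. Motwani, List partitions, {\it SIAM J. Discrete Math.} 16 (2003) 449--478.

\bibitem{FV} T. Feder, M.Y. Vardi, The computational structure of monotone monadic SNP and constraint satisfaction: a study through Datalog and group theory, {\it SIAM J. Comput.} 28 (1998) 57--104.

\bibitem{GJ} M.R. Garey, D.S. Johnson, {\it Computers and Intractability}, Freeman, 1979.

\bibitem{Hussain} S. Hussain, The class of tripods is a boundary class for upper domination and upper irredundance, arXiv:2612.09553.

\bibitem{IPZ} R. Impagliazzo, R. Paturi, F. Zane, Which problems have strongly exponential complexity?, {\it J. Comput. System Sci.} 63 (2001) 512--530.

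\bibitem{JP} M.S. Jacobson, K. Peters, Chordal graphs and upper irredundance, upper domination and independence, {\it Discrete Math.} 86 (1990) 59--69.

\bibitem{JS} D.S. Johnson, M. Szegedy, What are the least tractable instances of max independent set?, {\it Proc. SODA 1999}, 927--928.

\bibitem{Kor} D.V. Korobitsyn, Complexity of some problems on hereditary classes of graphs, {\it Diskret. Mat.} 2(3) (1990) 90--96 (in Russian).

\bibitem{KLMT} N. Korpelainen, V.V. Lozin, D.S. Malyshev, A. Tiskin, Boundary properties of graphs for algorithmic graph problems, {\it Theoret. Comput. Sci.} 412 (2011) 3545--3554.

\bibitem{Ladner} R.E. Ladner, On the structure of polynomial time reducibility, {\it J. ACM} 22 (1975) 155--171.

\bibitem{Mal09} D.S. Malyshev, Continued sets of boundary classes of graphs for colorability problems, {\it Diskretn. Anal. Issled. Oper.} 16(5) (2009) 41--51 (in Russian).

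\bibitem{Mal15} D.S. Malyshev, A complexity dichotomy for the dominating set problem, arXiv:1506.00202.

\bibitem{RS} N. Robertson, P.D. Seymour, Graph minors. I. Excluding a forest, {\it J. Combin. Theory Ser. B} 35 (1983) 39--61.

\end{thebibliography}

\end{document}
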